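\documentclass[10pt,a4paper]{article}

\usepackage{mathptmx}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\calA}{\mathcal A}
\newcommand{\calH}{\mathcal H}
\newcommand{\calJ}{\mathcal J}
\newcommand{\calL}{\mathcal L}
\newcommand{\calM}{\mathcal M}
\newcommand{\gperp}{{[\perp]}}
\newcommand{\product}{[\cdot\,,\cdot]}
\newcommand{\la}{\lambda}
\newcommand{\ol}{\overline}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\begin{center}
{\LARGE\bf A short construction of the local spectral function\\[2mm]
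of a normal operator in a Krein space}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.6cm}\hrule\vspace*{.4cm}
\noindent{\bf Abstract}

\vspace*{.3cm}\noindent
Philipp, Strauss and Trunk proved that a normal operator in a Krein space has a local spectral function on every closed rectangle of positive type, provided that its real and imaginary parts have real spectra and the resolvent of the imaginary part has growth of finite order. We give a short, self-contained proof, which needs no growth condition and applies to every compact set of positive type. One inequality and one contour integral take the place of the Lyubich--Matsaev theory of spectral subspaces and of the Langer--Markus--Matsaev theorem, on which the earlier constructions depend.
\vspace*{.4cm}\hrule

\section*{Introduction}
A bounded operator $N$ in a Krein space $(\calH,\product)$ is normal if it commutes with its Krein space adjoint $N^+$. Such an operator need not have a spectral function. To obtain one, it is customary to impose either a global condition such as definitizability (see, e.g., \cite{K}) or a local condition on the sign of $\product$ on approximate eigenvectors. The second approach leads to the spectral points of positive type introduced in \cite{LaMM,LMM}. H.\ Langer, A.\ Markus and V.\ Matsaev showed in \cite{LMM} that a selfadjoint operator has a local spectral function on intervals of positive type. Their theorem rests on the spectral subspaces of Yu.I.\ Lyubich and V.I.\ Matsaev \cite{LM}; see also the proof of \cite[Theorem 5.2]{PT}.

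F.\ Philipp, V.\ Strauss and C.\ Trunk carried this over to normal operators. Their main result \cite[Theorem 3.2]{PST} reads as follows: {\it if $\Re N$ and $\Im N$ have real spectra and the resolvent of $\Im N$ is bounded near the real axis by a multiple of a power of $|\Im z|^{-1}$, then $N$ has a local spectral function of positive type on every closed rectangle of positive type.} The proof cuts the rectangle into thin strips by means of \cite{LM}, estimates powers of the imaginary part on each strip, applies \cite{LMM} to the real part in a possibly degenerate space, and reassembles the pieces.

The closest further work is \cite{P}. There Philipp applies \cite{LMM} to the selfadjoint operators
$$
T_\la := (N-\la)^+(N-\la)
$$
and constructs a local spectral function on sets of {\it two-sided} positive type, for which the sign condition is required of $N^+$ as well as of $N$. To derive the theorem of \cite{PST} from this, one must still verify the condition on $N^+$. In both papers, a substantial part of the work consists in proving maximality properties of spectral subspaces and in locating the spectrum on their complements.

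In this note we prove the theorem of \cite{PST} for arbitrary compact sets $K$ of positive type and without the growth condition (Theorem \ref{t:main}). The simplification comes from not prescribing the spectrum on the subspaces we construct. It suffices to split off {\it some} Hilbert space which reduces $N$, in such a way that the remaining part of $N$ has no spectrum in $K$. For a selfadjoint operator and a single point, the closure of the range of an explicit integral is such a space (Lemma \ref{l:split}). The spectral radius formula shows that this applies to $T_\la$ (Lemma \ref{l:reduce}), and a finite covering of $K$ completes the splitting. The proof uses no result of \cite{LMM,LM,P,PST}, only the textbook facts listed in Section \ref{s:pre}.

Several ideas are borrowed. The use of $T_\la$ and of sums of commuting projections is due to \cite{P}. The last step, in which the spectral theorem is applied on a Hilbert subspace and commutation is obtained from Rosenblum's corollary, follows \cite{PST,P}. Integrating a resolvent against a weight which vanishes where the contour meets the real axis is a classical device, see Lorch \cite{Lo}; it also occurs in \cite[Section 1]{PST}. The statement of Lemma \ref{l:split} and the resolvent estimate in its proof are known from \cite{LMM}. The auxiliary inner product in that proof is an indefinite version of Rota's \cite{Ro}, and the convexity argument is a variant of one used for symmetrizable operators by Reid \cite{Re} and Lax \cite{Lax}. Our contribution is the resulting direct proof of Lemma \ref{l:split}, the reduction in Lemma \ref{l:reduce}, and an arrangement of the argument in which maximal spectral subspaces are not needed.

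\section{Some definitions and classical facts}\label{s:pre}
Throughout, $(\calH,\product)$ is a Krein space and $\|\cdot\|$ is the Hilbert space norm given by a fundamental decomposition, so that $|[x,y]|\le\|x\|\|y\|$. All operators are bounded, $L(\calH)$ is the algebra of operators in $\calH$, and subspaces are closed. We write $\Re N=(N+N^+)/2$ and $\Im N=(N-N^+)/2i$. These operators commute if $N$ is normal. A subspace $\calL$ is {\it uniformly positive} if $[x,x]\ge\delta\|x\|^2$ for some $\delta>0$ and all $x\in\calL$. The next two definitions agree with those in \cite{PST}.

\begin{definition}
A set $K\subset\C$ is {\it of positive type with respect to} $A\in L(\calH)$ if
$$
\la\in K,\quad \|x_j\|=1,\quad (A-\la)x_j\to0\qquad\Longrightarrow\qquad\liminf_{j\to\infty}\,[x_j,x_j]>0 .
$$
\end{definition}

\begin{definition}\label{d:lsf}
Let $K\subset\C$ be compact. A {\it local spectral function of positive type} of $A\in L(\calH)$ on $K$ assigns to each Borel set $Q\subset K$ an operator $E(Q)\in L(\calH)$, subject to the following conditions.
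\begin{enumerate}
\item[(i)] $E(Q)=E(Q)^+$, and $(E(Q)\calH,\product)$ is a Hilbert space.
\item[(ii)] $E(Q_1\cap Q_2)=E(Q_1)E(Q_2)$.
\item[(iii)] $E$ is countably additive in the strong operator topology.
\item[(iv)] $E(Q)$ commutes with every $B\in L(\calH)$ which commutes with $A$.
\item[(v)] $\sigma(A|E(Q)\calH)\subset\ol{\sigma(A)\cap Q}$.
\item[(vi)] $\sigma(A|(I-E(Q))\calH)\subset\ol{\sigma(A)\setminus Q}$.
\end{enumerate}
\end{definition}

We shall use four standard facts. See \cite{B} for the first, \cite[Chapters 10--12]{Ru} for the second and third, and \cite[Corollary 0.13]{RR} for the last.
\begin{enumerate}
\item[(F1)] If $\calL$ is a uniformly positive subspace, then $(\calL,\product)$ is a Hilbert space and $\calH=\calL\dotplus\calL^\gperp$, where $\calL^\gperp$ is the $\product$-orthogonal complement. The projection onto $\calL$ along $\calL^\gperp$ is bounded and selfadjoint.
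\item[(F2)] (Gelfand) In a commutative unital Banach algebra, $\lim_{n\to\infty}\|a^n\|^{1/n}$ is the maximum of $|\chi(a)|$ over all characters $\chi$.
\item[(F3)] (Spectral theorem, Fuglede) A normal operator $A$ in a Hilbert space has a spectral measure $F$. For each Borel set $Q\subset\C$ we have $\sigma(A|\ran F(Q))\subset\ol{\sigma(A)\cap Q}$, and $F(Q)$ commutes with all operators which commute with $A$.
\item[(F4)] (Rosenblum) If $S$ and $T$ are operators in Banach spaces with disjoint spectra, then $SX=XT$ implies $X=0$. Indeed, $X=f(S)X=Xf(T)=0$ if $f=1$ near $\sigma(S)$ and $f=0$ near $\sigma(T)$.
\end{enumerate}

\section{Splitting a selfadjoint operator at a point of positive type}
We first express the sign condition as an inequality.

\begin{lemma}\label{l:ineq}
Let $\{0\}$ be of positive type with respect to $A\in L(\calH)$. Then, after $A$ has been replaced by a suitable positive multiple, there is $c>0$ such that
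\begin{equation}\label{e:ineq}
\|x\|^2\,\le\,c\sum_{k=0}^{n-1}\,[A^kx,A^kx]+\|A^nx\|^2\qquad\text{for all }x\in\calH,\ n\ge1 .
\end{equation}
\end{lemma}
\begin{proof}
There is $c>0$ such that $\|x\|^2\le c[x,x]+\|cAx\|^2$ for all $x$. Otherwise we could find unit vectors $x_j$ with $j[x_j,x_j]+j^2\|Ax_j\|^2<1$, $j=1,2,\dots$. They would satisfy $[x_j,x_j]<1/j$ and $\|Ax_j\|^2<(1+j)/j^2$, contrary to the assumption. Replacing $A$ by $cA$ gives \eqref{e:ineq} for $n=1$. Now apply this case to $x,Ax,\dots,A^{n-1}x$ and add.
\end{proof}

\begin{lemma}\label{l:split}
Let $T=T^+$ and let $\{0\}$ be of positive type with respect to $T$. Then there is a selfadjoint projection $P$ with uniformly positive range such that $P$ commutes with every operator which commutes with $T$, and $T|\ker P$ is boundedly invertible.
\end{lemma}
\begin{proof}
We may assume that \eqref{e:ineq} holds with $A=T$.

{\bf 1.} Let $z$ be non-real with $|z|=\frac12$, let $x\in\calH$ and put $y=(T-z)x$. Then
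$$
|\Im z|\,|[x,x]|=|\Im[y,x]|\le\|x\|\|y\|\qquad\text{and}\qquad\|Tx\|^2\le2\|y\|^2+\tfrac12\|x\|^2 .
$$
Hence \eqref{e:ineq} with $n=1$ yields $\|x\|^2\le2c|\Im z|^{-1}\|x\|\|y\|+4\|y\|^2$, and so
$$
\|x\|\le\left(\frac{2c}{|\Im z|}+2\right)\|y\|\le\frac{2c+1}{|\Im z|}\,\|(T-z)x\| .
$$
The same holds for the adjoint $T-\ol z$. Thus $z\in\rho(T)$ and $\|(z-T)^{-1}\|\le(2c+1)/|\Im z|$. As $|1-4z^2|=4|\Im z|$ for $|z|=\frac12$, the integrands in
$$
R_k:=\frac1{2\pi i}\int_{|z|=1/2}z^k(1-4z^2)(z-T)^{-1}\,dz,\qquad k=-1,0,1,\dots,
$$
are bounded and norm continuous for $z\ne\pm\frac12$. So the integrals exist, and $\|R_k\|=O(2^{-k})$. Each $R_k$ commutes with all operators which commute with $T$, and is selfadjoint by the symmetry $z\mapsto\ol z$. From $T(z-T)^{-1}=z(z-T)^{-1}-I$ we get
\begin{equation}\label{e:R}
TR_{-1}=R_0-I\qquad\text{and}\qquad T^kR_0=R_k\quad(k\ge0).
\end{equation}

{\bf 2.} We show that $\calL:=\ol{\ran R_0}$ is uniformly positive. By \eqref{e:R} we have $\|T^kx\|=O(2^{-k})$ for each $x$ in the $T$-invariant linear manifold $\ran R_0$. Therefore
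$$
\langle x,y\rangle:=\sum_{k=0}^\infty\,[T^kx,T^ky],\qquad x,y\in\ran R_0,
$$
defines a Hermitian form with respect to which $T$ is symmetric. Letting $n\to\infty$ in \eqref{e:ineq} gives $\|x\|^2\le c\langle x,x\rangle$, so this form is positive. Fix $x\in\ran R_0$. The sequence $a_k:=4^k\langle T^kx,T^kx\rangle$ is bounded, and it is convex:
$$
a_k-2a_{k+1}+a_{k+2}=4^k\big\langle(I-4T^2)T^kx,\,(I-4T^2)T^kx\big\rangle\ge0 .
$$
A bounded convex sequence is non-increasing. Hence $a_1\le a_0$, and
$$
[x,x]=\langle x,x\rangle-\langle Tx,Tx\rangle=a_0-\frac{a_1}4\ge\frac34\,a_0\ge\frac3{4c}\,\|x\|^2 .
$$
By continuity, $[x,x]\ge\frac3{4c}\|x\|^2$ holds on all of $\calL$.

{\bf 3.} Let $P$ be the selfadjoint projection onto $\calL$ from (F1). Its kernel is $\calL^\gperp=\ker R_0$. An operator which commutes with $T$ commutes with $R_0$, so it leaves $\calL$ and $\ker R_0$ invariant and thus commutes with $P$. This applies in particular to $T$ and $R_{-1}$. By \eqref{e:R}, the operator $-R_{-1}|\ker P$ is the inverse of $T|\ker P$.
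\end{proof}

\section{The local spectral function of a normal operator}
The following lemma is the only place where the spectra of $\Re N$ and $\Im N$ enter the proof.

\begin{lemma}\label{l:reduce}
Let $N$ be normal and let $\Re N$ and $\Im N$ have real spectra. If $\{\la\}$ is of positive type with respect to $N$, then $\{0\}$ is of positive type with respect to $T_\la=(N-\la)^+(N-\la)$.
\end{lemma}
\begin{proof}
After a translation and a scaling we may assume that $\la=0$ and that \eqref{e:ineq} holds with $A=N$. Put $T:=N^+N$. Let $\calA$ be the double commutant of $\{\Re N,\Im N\}$ in $L(\calH)$. It is a commutative unital Banach algebra which contains $\Re N$, $\Im N$ and their resolvents. Hence every character $\chi$ of $\calA$ is real on $\Re N$ and $\Im N$, and so $\chi(T)=|\chi(N)|^2$.

Let $\calJ$ be the closure of the ideal $\calA T$. Every character which vanishes on $\calJ$ vanishes at $N$. By (F2), applied in $\calA/\calJ$, we have $\dist(N^n,\calJ)\to0$ (this is trivial if $\calJ=\calA$). Choose $n\ge1$ and $S\in\calA$ with
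$$
\|N^n-ST\|\le\tfrac12 .
$$
Now let $\|x_j\|=1$ and $Tx_j\to0$. Then $\limsup_j\|N^nx_j\|\le\frac12$ and, by normality, $[N^kx_j,N^kx_j]=[T^kx_j,x_j]\to0$ for each $k\ge1$. Thus \eqref{e:ineq} gives $1\le c\liminf_j\,[x_j,x_j]+\frac14$.
\end{proof}

We can now prove the main result. It contains \cite[Theorem 3.2]{PST} as a special case.

\begin{theorem}\label{t:main}
Suppose that $N\in L(\calH)$ is normal and that $\sigma(\Re N)\cup\sigma(\Im N)\subset\R$. Let $K\subset\C$ be a compact set of positive type with respect to $N$. Then $N$ has a local spectral function of positive type on $K$.
\end{theorem}
\begin{proof}
We first split off a Hilbert space and then apply the spectral theorem in it.

{\bf 1.} By Lemma \ref{l:reduce}, we may apply Lemma \ref{l:split} to $T_\la$ for each $\la\in K$. Denote the resulting projection by $P_\la$. It commutes with $N$ and $N^+$, hence with every $T_\mu$, and hence with every $P_\mu$, $\mu\in K$. On $\ker P_\la$ the product $T_\la$ of the commuting operators $(N-\la)^+$ and $N-\la$ is invertible, so $\la\in\rho(N|\ker P_\la)$. Since resolvent sets are open, there are finitely many of these projections, say $P_1,\dots,P_m$, such that the sets $\rho(N|\ker P_j)$ cover $K$. Put
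$$
P:=I-\prod_{j=1}^m(I-P_j)=\sum_{j=1}^mP_j\prod_{i<j}(I-P_i).
$$
This is a selfadjoint projection which commutes with $N$ and $N^+$. The summands on the right are selfadjoint projections with mutually orthogonal, uniformly positive ranges. Hence $\calH_0:=P\calH$ is uniformly positive. The subspace $\calH_1:=\ker P$ lies in each $\ker P_j$. It is invariant under the resolvent of $N|\ker P_j$, because this resolvent commutes with $P|\ker P_j$. Therefore the operators $N_0:=N|\calH_0$ and $N_1:=N|\calH_1$ satisfy
\begin{equation}\label{e:split}
\sigma(N)=\sigma(N_0)\cup\sigma(N_1)\qquad\text{and}\qquad\sigma(N_1)\cap K=\varnothing .
\end{equation}

{\bf 2.} In the Hilbert space $(\calH_0,\product)$, whose norm is equivalent to $\|\cdot\|$, the operator $N_0$ is normal with adjoint $N^+|\calH_0$. Let $F$ be its spectral measure and define
$$
E(Q):=F(Q)P\qquad\text{for Borel sets }Q\subset K .
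$$
Conditions (i)--(iii) of Definition \ref{d:lsf} are inherited from $F$. Conditions (v) and (vi) follow from (F3) and \eqref{e:split}, since
$$
E(Q)\calH=F(Q)\calH_0\qquad\text{and}\qquad(I-E(Q))\calH=F(\C\setminus Q)\calH_0\dotplus\calH_1 .
$$
For (iv), let $B$ commute with $N$. The operators $(I-P)B|E(K)\calH$ and $E(K)B|\calH_1$ intertwine $N|E(K)\calH$ and $N_1$, whose spectra are disjoint by (v) and \eqref{e:split}. By (F4),
$$
(I-P)BE(K)=0\qquad\text{and}\qquad E(K)B(I-P)=0 ,
$$
and by (ii) the same holds with $E(Q)$ in place of $E(K)$. Moreover, $PB|\calH_0$ commutes with $N_0$ and hence, by (F3), with $F(Q)$. Consequently,
\[
BE(Q)=PBP\,E(Q)=E(Q)\,PBP=E(Q)B .\qedhere
\]
\end{proof}

\begin{remark}
The maximality of $E(Q)\calH$ for compact $Q\subset K$, an intermediate step in \cite{P,PST}, is now a consequence. Let $\calM$ be an $N$-invariant subspace with $\sigma(N|\calM)\subset Q$. By (F4), the operator $I-P$ vanishes on $\calM$, and so does $F(Q')P$ for every compact set $Q'$ disjoint from $Q$. Exhausting $\C\setminus Q$ by such sets gives $\calM\subset E(Q)\calH$.
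\end{remark}

\begin{remark}
The proof of Theorem \ref{t:main} works for any normal operator $N$ and any compact set $K$ such that $\{0\}$ is of positive type with respect to $T_\la$ for all $\la\in K$. By \cite[Lemma 2.16]{P}, this is the case if $K$ is of two-sided positive type. So the argument also gives \cite[Theorem 3.1]{P} for compact sets, without appeal to \cite{LMM}.
\end{remark}

\begin{remark}
Unlike the growth condition, the assumption $\sigma(\Re N)\subset\R$ cannot be omitted. Let $V$ be the unilateral shift in $\ell^2$, and equip $\calH=\ell^2\times\ell^2\times\C$ with the inner product
$$
[(x,y,\alpha),(x',y',\alpha')]=(x,y')+(y,x')+\alpha\ol{\alpha'} .
$$
For $N=\diag(V,V^*+2i,0)$ we have $N^+=\diag(V-2i,V^*,0)$. Thus $N$ is normal and $\Im N=\diag(I,I,0)$. The open unit disc is of positive type with respect to $N$, because $V-\la$ and $V^*+2i-\la$ are bounded below for $|\la|<1$. If $N$ had a local spectral function $E$ of positive type on a closed square $K$ centred at $0$, then by (vi) the operator $N$, and hence $N^+$, would be invertible on $(I-E(K))\calH$. This would give $\ker N^+\subset E(K)\calH$, which contradicts (i), since $\ker N^+$ contains the neutral vectors $(0,y,0)$ with $y\in\ker V^*$. In particular, $0$ is a spectral point of positive type which is not of two-sided positive type. The question whether such points exist was raised in \cite{P}.
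\end{remark}

\end{document}
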